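\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\eps{\varepsilon}
\def\dist{\mathrm{dist}}
\def\cC{\mathcal{C}}
\def\cV{\mathcal{V}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Gradient systems without invasion fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a metastable state of a gradient reaction-diffusion system need not be invaded by any traveling front, when the diffusion is fractional of order $2s\in(1,2)$, or classical with unequal coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the invasion of a metastable state in reaction-diffusion systems with a gradient structure. The model is
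\begin{equation}\label{eq:sys}
u_t+D(-\partial_{xx})^s u+\nabla W(u)=0\quad\mbox{ in }\RR\times\RR,
\end{equation}
where $u$ takes values in $\RR^m$, $D$ is a positive diagonal matrix, and the potential $W$ satisfies:
\begin{equation}\label{eq:W}
\left\{
\begin{array}{l}
W\in C^\infty(\RR^m),\qquad \displaystyle\liminf_{|u|\to\infty}\,|u|^{-2}\,u\cdot\nabla W(u)>0,\\[6pt]
\nabla W(0)=0\mbox{ and }\nabla^2W(0)\mbox{ is positive definite},\\[4pt]
\min W<W(0).
\end{array}
\right.
\end{equation}
Thus $0$ is a stable state which does not minimize the energy.

We take $s\in(1/2,1]$. The operator $(-\partial_{xx})^s$ has symbol $|\xi|^{2s}$, and for $s<1$ it acts on smooth bounded functions by
\begin{equation}\label{eq:lap}
(-\partial_{xx})^su(x)=C_s\int_0^\infty\frac{2u(x)-u(x+y)-u(x-y)}{y^{1+2s}}\,dy .
\end{equation}
A \emph{front} is a solution $u(t,x)=\phi(x-ct)$ which invades the state $0$, that is:
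\begin{equation}\label{eq:front}
\left\{
\begin{array}{l}
D(-\partial_{xx})^s\phi-c\,\phi'+\nabla W(\phi)=0\quad\mbox{ in }\RR,\qquad c>0,\\[4pt]
\phi\mbox{ is bounded and not constant},\\[4pt]
\displaystyle\lim_{x\to+\infty}\phi(x)=0 .
\end{array}
\right.
\end{equation}
No limit is prescribed at $-\infty$.
\medskip

For scalar bistable equations, fronts exist when $s=1$ (see \cite{FM}) and when $s<1$ (see \cite{Ch,GZ,AK}). The proofs rest on the comparison principle, which is lost for systems. When $s=1$ and $D=I$, it can be replaced by the weighted energy
$$\int_\RR e^{cx}\Big(\tfrac12|\phi'|^2+W(\phi)-W(0)\Big)dx .$$
This is the approach of Lucia, Muratov and Novaga \cite{LMN}, Risler \cite{Ri}, and Alikakos and Katzourakis \cite{AlK} (see also \cite{CL}). In its most general form, due to Oliver-Bonafoux and Risler \cite{OR}, the result is that (\ref{eq:front}) has a solution for \emph{every} $W$ satisfying (\ref{eq:W}), whatever its other critical points may be.

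If $s<1$, or if $D$ is not scalar, (\ref{eq:sys}) is still a gradient flow, but this weighted energy is no longer available. For nonlocal systems with exponentially decaying kernels, Bakker and van den Berg \cite{BB} obtain waves of any prescribed speed by a topological method, but they do not guarantee that a given stable state is invaded. To our knowledge, it was not known whether the gradient structure alone forces the existence of a front. We prove that it does not:

\begin{theorem}\label{thm:main}
Let $m=5$ and $D=\mathrm{diag}(d_1,d_1,d_2,d_2,d_3)$ with $d_j>0$. Assume one of the following:
\begin{itemize}
\item[(i)] $1/2<s<1$ (for instance with $D=I$);
\item[(ii)] $s=1$ and $d_1\neq d_2$.
\end{itemize}
Then there exists a potential $W$ satisfying (\ref{eq:W}) for which (\ref{eq:front}) has no solution $(c,\phi)$.
\end{theorem}

The potential is invariant under a circle of rotations, and its global minimizers form two circles. The conclusion partly survives when the symmetry is broken:

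\begin{theorem}\label{thm:robust}
Let $W$ be the potential constructed in Theorem \ref{thm:main}, and let $c_0>0$. If $\|\widetilde W-W\|_{C^4(\RR^5)}$ is small enough, then no front of speed $c\geq c_0$ invades the local minimizer of $\widetilde W$ which is close to $0$.
\end{theorem}

Theorem \ref{thm:robust} applies in particular to Morse potentials with a unique global minimizer. We do not know whether such a potential can have no front at all, and we do not treat the case $s\leq 1/2$.
\medskip

The proof of Theorem \ref{thm:main} is a dimension count. Because of translations and rotations, fronts come in two-parameter families, while the speed is the only free parameter. So (\ref{eq:front}) is a problem of index $-1$, which should have no solution for most symmetric potentials. This is an instance of the drift along group orbits which is familiar in equivariant dynamics (see Krupa \cite{Kr}). We justify the count with the Sard--Smale theorem, which Joly and Risler \cite{JR} used to study generic fronts when $s=1$ and $D=I$.

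There are two difficulties. The linearized operator is not Fredholm in the usual coordinates, because of the neutral direction behind the front. Moreover, transversality is false when $s=1$ and $D=I$, so its proof has to detect the absence of a weighted energy. We obtain it by perturbing the potential along the tail of the front, which we control thanks to the algebraic decay of the resolvent kernel.

\section{A family of symmetric potentials}

We identify $\RR^5$ with $\CC\times\CC\times\RR$ and write $u=(z,w)=(z_1,z_2,w)$. The same letters denote the components of a front. A dot denotes the Euclidean scalar product. We set
$$R_\theta u=(e^{i\theta}z,w),\qquad Ju=(iz,0),$$
$$\Lambda=(-\partial_{xx})^s,\qquad A=D\Lambda,\qquad T_c=A-c\,\partial_x .$$
The matrix $D$ commutes with $R_\theta$ and $J$. A function on $\RR^5$ or $\CC^2$ is called \emph{symmetric} if it is invariant under $z\mapsto e^{i\theta}z$ for all $\theta$, and under $z_1\mapsto-z_1$. It is then also even in $z_2$.

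Let $\cC_0=\{(e^{i\theta},\pm e^{i\theta}):\theta\in\RR\}$, $\cC=\cC_0\times\{1\}$ and $\delta=1/100$. We fix smooth symmetric functions $U$ and $h$ on $\CC^2$ such that:
$$
\left\{
\begin{array}{ll}
U=\frac12|z|^2,\quad h=0&\mbox{ if }|z|\leq\frac14\mbox{ or }|z|\geq3,\\[4pt]
U=\frac12\dist(z,\cC_0)^2-\delta,\quad h=1&\mbox{ if }\dist(z,\cC_0)\leq\frac14,\\[4pt]
U\geq\delta,\quad 0\leq h\leq1&\mbox{ elsewhere.}
\end{array}
\right.
$$
Our reference potential is
$$W_0(z,w)=U(z)+\tfrac12\big(w-h(z)\big)^2 .$$

Let $\cV$ be the space of smooth symmetric functions which are even in $w$, supported in $\{|z|\leq\frac14,\ |w|\leq\frac12\}$, and constant near the origin. For $4\leq k\leq\infty$, let $\cV_k$ be its closure in $C^k$. We say that $V\in\cV_k$, or $W=W_0+V$, is \emph{admissible} if $\|V\|_{C^2}<\delta$. In that case:
\begin{equation}\label{eq:adm}
\left\{
\begin{array}{l}
\nabla^2W(0)=I,\mbox{ and }|\nabla W(u)|\geq\frac12|u|\mbox{ if }|z|\leq\frac14,\\[4pt]
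W=\frac12\dist(u,\cC)^2-\delta\ \mbox{ if }\dist(u,\cC)\leq\frac14,\\[4pt]
\mbox{the critical points with }W<W(0)\mbox{ are exactly the points of }\cC,\\[4pt]
|\partial_wV|\leq\frac12|w| .
\end{array}
\right.
\end{equation}
Smooth admissible potentials satisfy (\ref{eq:W}). A front is called \emph{normalized} if $|\phi(0)|=\max_{x\geq0}|\phi(x)|=\frac14$. By Lemma \ref{lem:energy} below, every front has a normalized translate.

In this section we show that all the fronts with speed in a given compact set cross a certain slab $\{\eps\leq w\leq 2\eps\}$ exactly once:

\begin{proposition}\label{prop:tail}
Let $V\in\cV$ be admissible, $N\geq1$ and $4\leq k<\infty$. There exist $r,\eps\in(0,\frac18)$ and a neighborhood $\mathcal N$ of $V$ in $\cV_k$, consisting of admissible functions, with the following properties. The function $V$ is constant on $\{|u|\leq r\}$. Furthermore, for every normalized front with potential in $W_0+\mathcal N$ and speed in $[1/N,N]$, there exist $0<x_1<x_2$ such that
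\begin{equation}\label{eq:tail}
\left\{
\begin{array}{l}
w>2\eps\mbox{ on }(-\infty,x_1),\qquad 0<w<\eps\mbox{ on }(x_2,\infty),\\[3pt]
w(x_1)=2\eps,\qquad w(x_2)=\eps,\qquad w'<0\mbox{ on }[x_1,x_2],\\[3pt]
|\phi|<r\mbox{ on }[x_1,\infty).
\end{array}
\right.
\end{equation}
\end{proposition}

\subsection{Resolvent kernel and energy identity}
Let $p_t$ be the kernel of $e^{-t\Lambda}$. For $d,\mu,c>0$ we set
$$G_\mu(x)=\int_0^\infty e^{-\mu t}p_{dt}(x+ct)\,dt,\qquad G=G_1 .$$
This kernel is positive and has mass $1/\mu$. For bounded $v$ and $g$, the equation $(d\Lambda-c\partial_x+\mu)v=g$ is equivalent to $v=G_\mu*g$. We apply it to vectors componentwise, with $d=d_j$. We need two lemmas:

\begin{lemma}\label{lem:kernel}
We have $\|G'\|_{L^1}\leq C$, with $C$ independent of $c$. If $s<1$, then $G'<0$ on $(0,\infty)$ and
$$\lim_{x\to+\infty}x^{1+2s}G(x)=\frac d\pi\,\Gamma(1+2s)\sin(\pi s),$$
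uniformly for $c$ in bounded sets.
\end{lemma}

\begin{lemma}\label{lem:energy}
Let $W$ be admissible, and let $\phi$ be a bounded solution of $T_c\phi+\nabla W(\phi)=0$ with $c>0$. Then $\phi'\in H^2(\RR)$ and
$$\|\phi\|_{C^4}\leq C,\qquad\|\phi'\|_{H^2}\leq C\|\phi'\|_{L^2},$$
with $C$ independent of $c$ and bounded in terms of $\|V\|_{C^4}$. As $x\to\pm\infty$, $\nabla W(\phi)$ tends to $0$, $W(\phi)$ has limits $W_\pm$, and
\begin{equation}\label{eq:energy}
c\int_\RR|\phi'|^2\,dx=W_+-W_- .
\end{equation}
If $\phi$ is a front, then $\dist(\phi,\cC)\to0$ at $-\infty$, $W_+-W_-=W(0)+\delta$, and $w>0$ in $\RR$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
The first bound follows from $\|p_t'\|_{L^1}=Ct^{-1/(2s)}$ and $2s>1$. For $s<1$ we use a contour rotation, which is standard for completely monotone jump kernels (see \cite{Kw}). We have
$$G(x)=\frac1\pi\,\mathrm{Re}\int_0^\infty\frac{e^{i\xi x}}{1-ic\xi+d\xi^{2s}}\,d\xi .$$
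The denominator has no zero in the closed first quadrant. Indeed, its quotient by $\xi$ has positive real part when $\mathrm{Re}\,\xi>0$, and its imaginary part is positive when $\xi=iy$, $y>0$. For $x>0$ we can therefore integrate along the imaginary axis:
$$G(x)=\frac{d\sin(\pi s)}{\pi}\int_0^\infty\frac{y^{2s}e^{-xy}}{|1+cy+d\,y^{2s}e^{i\pi s}|^2}\,dy .$$
Hence $G'<0$. The last denominator is at least $\sin^2(\pi s)$ and tends to $1$ as $y\to0$, so the limit follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
We have $\phi=G*(\phi-\nabla W(\phi))$. Since $w-\partial_wW=h-\partial_wV$ is bounded, we first get a bound on $w$. Then $z-\nabla_zW$ is bounded, and so is $z$. Each use of $G'\in L^1$ gains one derivative, which gives the $C^4$ bound. Applied to $\phi'=G*((I-\nabla^2W(\phi))\phi')$, the same argument gives the $H^2$ bound, once we know that $\phi'\in L^2$.

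Next, we use a Hamiltonian identity, in the spirit of \cite{CS,BS}. If $s=1$, let $E=-\frac12D\phi'\cdot\phi'$. If $s<1$, let $q(x,y)=\frac12|D^{1/2}(\phi(x+y)-\phi(x))|^2$ and
$$E(x)=C_s\int_0^\infty\Big(q(x,y)+q(x-y,y)-\frac{1+2s}{y}\int_{x-y}^xq(\xi,y)\,d\xi\Big)\frac{dy}{y^{1+2s}} .$$
In both cases $E$ is bounded and $E'=\phi'\cdot A\phi$. To check this for $s<1$, let $\Delta(y)=q(x,y)-q(x-y,y)$, which is bounded and is $O(y^3)$ near $0$. An integration by parts gives
$$(1+2s)\int_0^\infty\Delta(y)\,y^{-2-2s}\,dy=\int_0^\infty\Delta'(y)\,y^{-1-2s}\,dy,$$
and a direct computation gives
$$q_x(x,y)+q_x(x-y,y)-\Delta'(y)=\phi'(x)\cdot D\big(2\phi(x)-\phi(x+y)-\phi(x-y)\big).$$

We deduce that $(W(\phi)+E)'=c|\phi'|^2$, and so $\phi'\in L^2$. Consequently $\phi'$ and $\phi''$ tend to $0$ at $\pm\infty$. By dominated convergence, the same holds for $E$ and $A\phi$, hence for $\nabla W(\phi)$. This proves (\ref{eq:energy}).

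If $\phi$ is a front, its limit points at $-\infty$ are critical points with $W<W(0)$, so they lie on $\cC$. Finally, by (\ref{eq:adm}),
$$w=G_2*\big(h(z)+\gamma w\big)\quad\mbox{ for some function }\gamma(x)\in[\tfrac12,\tfrac32].$$
This gives $\inf w\geq\frac34\min(\inf w,0)$, so $w\geq0$. Then $w\geq G_2*h(z)>0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tail}}
We start with a compactness property. For a normalized front, let
$$g[\phi]=|\phi'|+\dist(\phi,\cC)\ \mbox{ for }x<0,\qquad g[\phi]=|\phi'|+|\phi|\ \mbox{ for }x\geq0 .$$

\begin{lemma}\label{lem:compact}
Let $V_n\to V$ in $\cV_k$, where $V_n$ and $V$ are admissible, and let $c_n\to c>0$. Let $\phi_n$ be a normalized front for $W_n=W_0+V_n$ with speed $c_n$. Then a subsequence converges in $C^3_{loc}$ to a normalized front $\phi$ for $W=W_0+V$ with speed $c$, and along this subsequence
\begin{equation}\label{eq:tight}
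\lim_{Y\to\infty}\limsup_{n\to\infty}\Big(\|g[\phi_n]\|_{L^2(|x|>Y)}+\|g[\phi_n]\|_{L^\infty(|x|>Y)}\Big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:energy}, a subsequence converges in $C^3_{loc}$ to a bounded solution $\phi$ with $|\phi(0)|=\max_{x\geq0}|\phi|=\frac14$. Since $\nabla W(\phi)\to0$ at $+\infty$, (\ref{eq:adm}) shows that $\phi$ is a front. Therefore
$$c_n\|\phi_n'\|_{L^2}^2=W_n(0)+\delta\longrightarrow W(0)+\delta=c\|\phi'\|_{L^2}^2 .$$
So $\phi_n'\to\phi'$ in $L^2$, and also in $H^1$ by interpolation.

Since $2s>1$, (\ref{eq:lap}) gives $\|Av\|_{L^2}\leq C\|v'\|_{H^1}$. Hence $\nabla W_n(\phi_n)=c_n\phi_n'-A\phi_n$ converges in $L^2$. It also converges uniformly, because these functions are uniformly Lipschitz.

For $x\geq0$ we have $|\phi_n|\leq2|\nabla W_n(\phi_n)|$. For $Y$ and $n$ large, $\phi_n(-Y)$ is close to $\cC$, and $\nabla W_n(\phi_n)$ is small on $(-\infty,-Y]$. By (\ref{eq:adm}), $\phi_n$ cannot leave the $\frac14$-neighborhood of $\cC$ on this half-line, and $\dist(\phi_n,\cC)=|\nabla W_n(\phi_n)|$ there. This proves (\ref{eq:tight}).
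\end{proof}

Applied to a constant sequence, the lemma shows that $g[\phi]\in L^2(\RR)$ for every normalized front.

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Choose $r<\frac18$ such that $V$ is constant on $\{|u|\leq r\}$. Let $\mathcal M$ be the set of normalized fronts for $W=W_0+V$ with speed in $[1/N,N]$. By Lemma \ref{lem:compact}, there is $Y>0$ such that all of them satisfy $|\phi|\leq r/2$ for $x\geq Y$, and $\dist(\phi,\cC)\leq\frac14$ for $x\leq-Y$.

We have $w=G*f$, where $f=w-\partial_wW(\phi)$ is bounded, equal to $1$ for $x\leq-Y$, and equal to $0$ for $x\geq Y$. If $s<1$, Lemma \ref{lem:kernel} gives, for $x>Y$,
$$w'(x)\leq-G(x+Y)+C\big(G(x-Y)-G(x+Y)\big).$$
Since $G$ has a power tail, the right-hand side is negative for $x\geq Y_1$, where $Y_1>Y$ is the same for all the fronts in $\mathcal M$. If $s=1$, then $w$ is a positive decaying exponential on $[Y,\infty)$, and the same conclusion holds.

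By compactness and the positivity of $w$, there is $\eps\in(0,\frac18)$ such that $w\geq3\eps$ on $(-\infty,Y_1]$ for all the fronts in $\mathcal M$. They therefore satisfy (\ref{eq:tail}).

Now consider normalized fronts $\phi_n$ with speeds in $[1/N,N]$ and potentials converging to $W$. By Lemma \ref{lem:compact}, a subsequence converges to some $\phi\in\mathcal M$, with $w_n\to w$ and $|\phi_n|\to|\phi|$ uniformly on $\RR$, and $w_n'\to w'$ locally uniformly. So $\phi_n$ satisfies (\ref{eq:tail}) for $n$ large, which proves the existence of $\mathcal N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\Sigma_N$ be the set of admissible $V$ for which $W_0+V$ has a front with speed in $[1/N,N]$. The theorem is a consequence of the following proposition:

\begin{proposition}\label{prop:generic}
Assume (i) or (ii), and let $N\geq1$ and $4\leq k<\infty$. Then $\Sigma_N\cap\cV_k$ is closed and has empty interior in the set of admissible elements of $\cV_k$.
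\end{proposition}

Indeed, since $\cV$ is dense in $\cV_k$, every admissible $V\in\cV_\infty$ can then be approximated in $C^k$, for every $k$, by elements of $\cV\setminus\Sigma_N$. So $\Sigma_N\cap\cV_\infty$ is closed and has empty interior in the admissible part of the Fr\'echet space $\cV_\infty$. By Baire's theorem, some admissible $V\in\cV_\infty$ belongs to no $\Sigma_N$, and $W=W_0+V$ is the required potential. (This passage from $C^k$ to $C^\infty$ is Taubes's argument, see \cite{MS}.)
\medskip

We use the following form of the Sard--Smale theorem \cite{Sm}.
\begin{quote}
(SS) Let $E,F,P$ be separable Banach spaces, and let $\mathcal G$ be a $C^1$ map from a neighborhood of $(e_0,p_0)\in E\times P$ to $F$, with $\mathcal G(e_0,p_0)=0$. Assume that at this point the differential of $\mathcal G$ is onto, and $\partial_e\mathcal G$ is Fredholm with negative index. Then there is a neighborhood $\mathcal O$ of $(e_0,p_0)$ such that the projection of $\mathcal O\cap\mathcal G^{-1}(0)$ on $P$ is meager.
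\end{quote}
We also use the unique continuation property \cite[Theorem 1.2]{GSU}.
\begin{quote}
(UC) If $0<s<1$, $v\in L^2(\RR)$, and both $v$ and $\Lambda v$ vanish on an open interval, then $v\equiv0$.
\end{quote}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Closedness follows from Lemma \ref{lem:compact}. It remains to approximate a given admissible $V\in\cV$ by elements of $\cV_k\setminus\Sigma_N$.

Let $r$, $\eps$, $\mathcal N$ be given by Proposition \ref{prop:tail}. Let $\zeta(z)$ be a smooth radial function, equal to $1$ for $|z|\leq\frac18$ and to $0$ for $|z|\geq\frac14$. We set
$$V_*=V+\rho(w)\,\zeta(z)\,|z_2|^2,\qquad W=W_0+V_* .$$
If $s=1$, we take $\rho=0$. If $s<1$, we take an even function $\rho\in C^k$, supported in $\{\eps\leq|w|\leq2\eps\}$, which is \emph{not} $C^\infty$ on any subinterval of $(\eps,2\eps)$. We can choose $\|\rho\|_{C^k}$ arbitrarily small, so that $V_*\in\mathcal N$. Note that
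\begin{equation}\label{eq:near}
W(u)=W(0)+\tfrac12|u|^2+\rho(w)|z_2|^2\qquad\mbox{ for }|u|\leq r .
\end{equation}
We will show that $\Sigma_N$ is meager in a neighborhood of $V_*$.

Fix a normalized front $(c,\phi)$ for $W$ with $c\in[1/N,N]$. The linearized operator
$$\cL=T_c+\nabla^2W(\phi)$$
satisfies $\cL\phi'=\cL J\phi=0$.

Behind the front, the phase of a nearby solution can drift far away from that of $\phi$. We therefore use coordinates in which the phase is obtained by integration. Let $\kappa,X>0$ be constants, to be chosen in Lemma \ref{lem:fredholm}. Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-X-1]$ and to $0$ on $[-X,\infty)$. For $\psi\in H^1(\RR;\RR^5)$, we define $\theta=\theta[\psi]$ by
$$\theta'=-\kappa\,\chi\,\psi\cdot J\phi,\qquad\theta=0\mbox{ on }[-X,\infty).$$
Then $\|\theta'\|_{H^1}\leq C\|\psi\|_{H^1}$.

We look for fronts of the form $R_{\theta[\psi]}(\phi+\psi)$, with speed $\tilde c$ and potential $\widetilde W=W_0+\widetilde V$. Since $\widetilde W$ is symmetric, the equation becomes $\cF(\psi,\tilde c,\widetilde V)=0$, where
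\begin{align*}
\cF(\psi,\tilde c,\widetilde V)={}&T_{\tilde c}\psi-(\tilde c-c)\phi'-\tilde c\,\theta'J(\phi+\psi)+Q(\theta,\phi+\psi)\\
&+\nabla\widetilde W(\phi+\psi)-\nabla W(\phi)
\end{align*}
and $Q(\theta,u)=R_{-\theta}A(R_\theta u)-Au$.

\begin{lemma}\label{lem:C1}
The map $\cF-T_c\psi$ is $C^1$ from $H^1\times\RR\times\cV_k$ to $L^2$. In particular, $\cF$ is $C^1$ from $H^{2s}\times\RR\times\cV_k$ to $L^2$.
\end{lemma}

\begin{proof}
We have $\|\nabla\widetilde V(\phi)\|_{L^2}\leq C\|\widetilde V\|_{C^2}$, since $\nabla\widetilde V$ vanishes at $0$ and near $\cC$, and $g[\phi]\in L^2$. As $H^1\subset L^\infty$, the terms other than $Q$ are then standard. So is $Q$ when $s=1$, since in that case
$$Q=-D\big(2\theta'Ju'+\theta''Ju+(\theta')^2J^2u\big).$$

For $s<1$, write $\tau_\pm=\theta(\cdot\pm y)-\theta$ and $u_\pm=u(\cdot\pm y)$. Then
$$Q=C_sD\int_0^\infty B_y\,\frac{dy}{y^{1+2s}},\qquad B_y=(I-R_{\tau_+})u_++(I-R_{\tau_-})u_- .$$
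For each $y$, the map $\psi\mapsto B_y$ is $C^1$ from $H^1$ to $L^2$. For $p\in\{2,\infty\}$ we have
$$\|\tau_\pm\|_{L^p}\leq y\|\theta'\|_{L^p},\qquad\|\tau_++\tau_-\|_{L^2}\leq y^2\|\theta''\|_{L^2},\qquad\|u_\pm-u\|_{L^2}\leq y\|u'\|_{L^2}.$$
For $y\geq1$, the first inequality bounds $B_y$ and its differential by $Cy$, uniformly for $\psi$ in bounded sets. For $y\leq1$, we write
$$B_y=(2I-R_{\tau_+}-R_{\tau_-})u+(I-R_{\tau_+})(u_+-u)+(I-R_{\tau_-})(u_--u),$$
and the three inequalities bound $B_y$ and its differential by $Cy^2$. Since $1<2s<2$, the result follows by dominated convergence.
\end{proof}

The differential of $\cF$ with respect to $\psi$ at $(0,c,V_*)$ is
$$L\psi=T_c\psi+\nabla^2W(\phi)\psi+c\kappa\chi\,(\psi\cdot J\phi)J\phi+[A,\theta]J\phi,$$
where $[A,\theta]v=A(\theta v)-\theta Av$. The third term is positive in the neutral direction. This is what restores the Fredholm property:

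\begin{lemma}\label{lem:fredholm}
For suitable $\kappa$ and $X$, the operator $L:H^{2s}\to L^2$ is Fredholm of index $0$. Moreover, if $\xi\in H^2$ or $\xi=J\phi$, there is $\psi\in H^2$ such that $\psi=\xi$ on $[0,\infty)$ and $L\psi=\cL\xi$.
\end{lemma}

\begin{proof}
Denote by $\|\cdot\|$ the $L^2$ norm, and let $[\psi]^2=\langle A\psi,\psi\rangle$. For $s<1$ and $v=DJ\phi$, we have
$$\langle[A,\theta]J\phi,\psi\rangle=\frac{C_s}2\iint\frac{(\theta(x)-\theta(y))\,\big(v(y)\cdot\psi(x)-v(x)\cdot\psi(y)\big)}{|x-y|^{1+2s}}\,dx\,dy .$$
Let $\lambda\geq1$. The region $|x-y|>\lambda$ contributes at most $C\lambda^{1-2s}\|\theta'\|\,\|\psi\|$. In the region $|x-y|\leq\lambda$, the integrand vanishes unless $x,y\leq-X+\lambda$. There we write the second factor as
$$v(y)\cdot(\psi(x)-\psi(y))+(v(y)-v(x))\cdot\psi(y)$$
and use the Cauchy--Schwarz inequality. Since $\|\theta'\|\leq C\kappa\|\psi\|$, we obtain
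$$|\langle[A,\theta]J\phi,\psi\rangle|\leq\kappa\|\psi\|\Big(C_\lambda[\psi]+\Big(C\lambda^{1-2s}+C_\lambda\sup_{x\leq-X+\lambda}|\phi'|\Big)\|\psi\|\Big).$$
This also holds for $s=1$, where the left-hand side is $|\int\theta'(v\cdot\psi'-v'\cdot\psi)\,dx|$. We choose $\lambda$ large, then $X$ large, and finally $\kappa\leq1/(2c)$ small, so that
$$|\langle[A,\theta]J\phi,\psi\rangle|\leq[\psi]^2+\tfrac12c\kappa\|\psi\|^2 .$$

At a point $u\in\cC$, the matrix $\nabla^2W(u)$ is the orthogonal projection on $(Ju)^\perp$, and $|Ju|^2=2$. Also $\nabla^2W(0)=I$. Hence, outside a compact interval $K$,
$$\nabla^2W(\phi)\psi\cdot\psi+c\kappa\chi\,(\psi\cdot J\phi)^2\geq c\kappa|\psi|^2 .$$
For $M$ large, the operator $L_1=L+M\mathbf 1_K$ thus satisfies $\langle L_1\psi,\psi\rangle\geq\frac12c\kappa\|\psi\|^2$.

Now $L_0=T_c+1$ is an isomorphism from $H^{2s}$ to $L^2$, and $L_1-L_0$ is bounded from $H^1$ to $L^2$. For $L_t=(1-t)L_0+tL_1$, $t\in[0,1]$, we get
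$$\|\psi\|\leq C\|L_t\psi\|,\qquad\|\psi\|_{H^{2s}}\leq C\|L_t\psi\|+C\|\psi\|_{H^1}.$$
Since $2s>1$, interpolation gives $\|\psi\|_{H^{2s}}\leq C\|L_t\psi\|$. By the method of continuity, $L_1$ is an isomorphism. As $L-L_1$ is compact, $L$ is Fredholm of index $0$.

For the last statement, solve
$$\theta'=\kappa\chi\big(|J\phi|^2\theta-\xi\cdot J\phi\big),\qquad\theta=0\mbox{ on }[-X,\infty),$$
and set $\psi=\xi-\theta J\phi$, so that $\theta=\theta[\psi]$. Since $|J\phi|^2\to2$ at $-\infty$, this equation is exponentially stable as $x$ decreases. If $\xi\in H^2$, then $\theta\in H^2$. If $\xi=J\phi$, then $1-\theta$ decays exponentially at $-\infty$. In both cases $\psi\in H^2$, and $\cL J\phi=0$ gives $L\psi=\cL(\psi+\theta J\phi)=\cL\xi$.
\end{proof}

Next, we check that these coordinates capture all the nearby fronts:

\begin{lemma}\label{lem:chart}
Let $\phi_n$ be fronts with speeds $c_n\to c$ and potentials $W_0+V_n$, where $V_n\to V_*$ in $\cV_k$. Assume that $\phi_n\to\phi$ in $C^1_{loc}$ and that (\ref{eq:tight}) holds. Then, for $n$ large, $\phi_n=R_{\theta[\psi_n]}(\phi+\psi_n)$, where $\psi_n\to0$ in $H^{2s}$.
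\end{lemma}

\begin{proof}
Define $\theta_n$ by
$$\theta_n'=-\kappa\chi\,(R_{-\theta_n}\phi_n)\cdot J\phi,\qquad\theta_n=0\mbox{ on }[-X,\infty),$$
and let $\psi_n=R_{-\theta_n}\phi_n-\phi$. Since $\phi\cdot J\phi=0$, we have $\theta_n=\theta[\psi_n]$, and $\psi_n\to0$ in $C^1_{loc}$.

Let $g_n=g[\phi_n]+g[\phi]$. For $x\geq0$ we have $|\psi_n|+|\psi_n'|\leq g_n$. For $x\leq-X-1$,
$$\psi_n'=\kappa(\psi_n\cdot J\phi)\,J(\phi+\psi_n)+R_{-\theta_n}\phi_n'-\phi' ,$$
and so
$$\tfrac12(|\psi_n|^2)'\geq\kappa(\psi_n\cdot J\phi)^2-|\psi_n|\,g_n,\qquad|\psi_n'|\leq C|\psi_n|+g_n .$$
The points $\phi$ and $\phi+\psi_n$ are within distance $g_n$ of $\cC$, and $Ju$ is tangent to $\cC$ at $u\in\cC$. Hence $|\psi_n|\leq C(|\psi_n\cdot J\phi|+g_n)$ as long as $|\psi_n|$ and $g_n$ are small. We then have $(|\psi_n|^2)'\geq\nu|\psi_n|^2-Cg_n^2$ for some $\nu>0$, and therefore
$$|\psi_n(x)|^2+\nu\int_x^{-Y}|\psi_n|^2\leq|\psi_n(-Y)|^2+C\int_{-\infty}^{-Y}g_n^2 .$$
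By (\ref{eq:tight}), the right-hand side is small when $Y$, and then $n$, are large. By continuity, the inequality thus holds for all $x\leq-Y$, and we conclude that $\psi_n\to0$ in $H^1$.

Finally, $\cF(\psi_n,c_n,V_n)=0$ and Lemma \ref{lem:C1} give $(T_c+1)\psi_n\to0$ in $L^2$, so $\psi_n\to0$ in $H^{2s}$.
\end{proof}

We now come to transversality. This is the only step where we use assumption (i) or (ii). When $s=1$ and $D=I$ the statement is false, as $\eta=e^{cx}J\phi$ shows.

\begin{lemma}\label{lem:trans}
There is an open interval $I\subset(x_1,x_2)$ on which $z_1z_2\neq0$. Furthermore, if $\eta\in L^2$ is orthogonal to the range of $L$, and to $\nabla\widetilde V(\phi)$ for all $\widetilde V\in\cV$, then $\eta=0$.
\end{lemma}

\begin{proof}
Suppose that $z_j$ vanishes on a subinterval of $(x_1,x_2)$. Since $\nabla_{z_j}W=0$ on $\{z_j=0\}$, we get $z_j\equiv0$: by uniqueness for ordinary differential equations if $s=1$, and by (UC) applied to $z_j'$ if $s<1$. This is impossible, because $\phi$ approaches $\cC$ at $-\infty$. The existence of $I$ follows.

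By Lemma \ref{lem:fredholm}, $\eta=(\eta_1,\eta_2,\eta_w)$ is orthogonal to $\cL\xi$ for all $\xi\in H^2$. Hence
\begin{equation}\label{eq:adj}
A\eta+c\eta'+\nabla^2W(\phi)\eta=0\quad\mbox{ in }\RR .
\end{equation}
In particular $\eta\in H^{2s}$, so $\eta$ is bounded and continuous.

Take first $\widetilde V=f(w)\zeta(z)$, where $f$ is smooth, even, constant on $[-\eps,\eps]$ and zero for $|w|\geq2\eps$. By (\ref{eq:tail}), the orthogonality condition reads
$$\int_{x_1}^{x_2}\eta_w\,f'(w)\,dx=0 .$$
The restriction of $f'$ to $(\eps,2\eps)$ can be any test function, and $w$ is a diffeomorphism from $[x_1,x_2]$ onto $[\eps,2\eps]$. So $\eta_w=0$ on $[x_1,x_2]$.

Take next $\widetilde V=f(w)\zeta(z)q(z)$, where $f$ is even and supported in $\{\eps<|w|<2\eps\}$, and $q$ is a symmetric polynomial. In the same way, we find $(\eta_1,\eta_2)\cdot\nabla q(z)=0$ on $[x_1,x_2]$. The choices $q=|z_j|^2$ give $\eta_j=i\beta_jz_j$ on $I$, with $\beta_j$ real. The real and imaginary parts of $(\bar z_1z_2)^2$ give $\beta_1=\beta_2$. Thus
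\begin{equation}\label{eq:beta}
\eta_1=i\beta z_1,\qquad\eta_2=i\beta z_2,\qquad\eta_w=0\qquad\mbox{ on }I .
\end{equation}

It is enough to prove that $\beta=0$ on $I$. Then $\eta=0$ on $I$, and (\ref{eq:adj}) gives $A\eta=0$ on $I$. So $\eta\equiv0$, by (UC) or by uniqueness for ordinary differential equations. We distinguish two cases.
\medskip

\noindent{\bf Case 1: $s=1$ and $d_1\neq d_2$.} By (\ref{eq:near}), on $[x_1,\infty)$ the functions $z_j$ and $\eta_j$ are decaying solutions of
$$-d_jz_j''-cz_j'+z_j=0,\qquad-d_j\eta_j''+c\eta_j'+\eta_j=0 .$$
Their quotient is therefore a constant multiple of $e^{cx/d_j}$. This holds for $j=1$ and $j=2$, so (\ref{eq:beta}) forces $\beta=0$.
\medskip

\noindent{\bf Case 2: $s<1$.} By cutting off its kernel, we write $\Lambda=\Lambda_0+\Lambda_1$. Here $\Lambda_0$ is a properly supported elliptic pseudo-differential operator of order $2s$, and $\Lambda_1$ is the convolution with a smooth function whose derivatives of all orders are integrable. Since $\Lambda_1$ maps $L^\infty$ into $C^\infty$, local elliptic regularity applies to bounded solutions. Also, $\Lambda v$ is smooth wherever a bounded function $v$ is smooth.

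By (\ref{eq:near}), on $I$ we have
$$(d_1\Lambda-c\partial_x+1)z_1=0,\qquad(d_1\Lambda+c\partial_x+1)\eta_1=0 .$$
So $z_1$ and $\eta_1$ are smooth on $I$, and so is $\beta$.

Suppose that $\beta$ does not vanish on some interval $I'\Subset I$, and let $\tilde\beta\in C_c^\infty(I)$ be equal to $\beta$ on $I'$. Since $\eta_w=0$ on $I$, we have there
$$\big(d_2\Lambda-c\partial_x+1+2\rho(w)\big)z_2=0,\qquad\big(d_2\Lambda+c\partial_x+1+2\rho(w)\big)\eta_2=0 .$$
We multiply the first equation by $i\beta$ and subtract it from the second. By (\ref{eq:beta}), the terms containing $\rho$ cancel, and $\Lambda(\eta_2-i\tilde\beta z_2)$ is smooth on $I'$. We are left with
$$2c\beta z_2'+c\beta'z_2+d_2[\Lambda_0,\tilde\beta]z_2\in C^\infty(I').$$
The commutator has order $2s-1$, which is \emph{less than one}. As $c\beta\neq0$, this is an elliptic equation of order one, and so $z_2\in C^\infty(I')$. Since $z_2\neq0$, its equation shows that $\rho\circ w\in C^\infty(I')$.

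Finally, the equation for $w$ on $I'$ can be written
$$(d_3\Lambda-c\partial_x+1)w=-\rho'(w)|z_2|^2=-\frac{(\rho\circ w)'\,|z_2|^2}{w'} .$$
If $w\in H^\gamma_{loc}(I')$ with $\gamma\geq2$, the right-hand side is in $H^{\gamma-1}_{loc}(I')$, and so $w\in H^{\gamma+2s-1}_{loc}(I')$. Since $2s>1$, we obtain $w\in C^\infty(I')$ by iteration. As $w'\neq0$, it follows that $\rho$ is smooth on $w(I')\subset(\eps,2\eps)$. This contradicts the choice of $\rho$, hence $\beta=0$ on $I$.
\end{proof}

We can now conclude the proof of Proposition \ref{prop:generic}. To remove translations and rotations, we fix $x_*\in I$ and set
$$S\psi=\big(\psi_w(x_*),\ \psi_1(x_*)\cdot iz_1(x_*)\big)\in\RR^2,\qquad\mathcal G=(\cF,S).$$
By Lemma \ref{lem:fredholm}, the differential of $\mathcal G$ with respect to $(\psi,\tilde c)$ at $(0,c,V_*)$ is Fredholm of index $0+1-2=-1$.

The full differential of $\cF$ has closed range, so it is onto by Lemma \ref{lem:trans}. Moreover, $\ker L$ contains two elements which coincide with $\phi'$ and $J\phi$ on $[0,\infty)$. Their images by $S$ are of the form $(w'(x_*),\ast)$ and $(0,|z_1(x_*)|^2)$, and they span $\RR^2$. So the differential of $\mathcal G$ is onto. By (SS), the zeros of $\mathcal G$ near $(0,c,V_*)$ project onto a meager set $Z(c,\phi)\subset\cV_k$.

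Let $(V_n,c_n,\phi_n)$ be normalized fronts converging to $(V_*,c,\phi)$ in $\cV_k\times\RR\times C^1_{loc}$. By Lemma \ref{lem:compact}, they satisfy (\ref{eq:tight}). Since $w'(x_*)\neq0$ and $z_1(x_*)\neq0$, we can apply to $\phi_n$ a translation and a rotation, both tending to zero, so that $S(\phi_n-\phi)=0$. Lemma \ref{lem:chart} then provides zeros of $\mathcal G$ converging to $(0,c,V_*)$, so $V_n\in Z(c,\phi)$ for $n$ large. Consequently, $(V_*,c,\phi)$ has a neighborhood in which every normalized front $(\widetilde V,\tilde c,\tilde\phi)$ satisfies $\widetilde V\in Z(c,\phi)$.

By Lemma \ref{lem:compact}, finitely many of these neighborhoods contain all the normalized fronts with speed in $[1/N,N]$ and $\widetilde V$ close enough to $V_*$. So $\Sigma_N$ is meager near $V_*$. Since $V_*$ is arbitrarily close to $V$, the proposition is proved.
\end{proof}

\section{Perturbations without symmetry}

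We now prove Theorem \ref{thm:robust}. Suppose that $\|W_n-W\|_{C^4}\to0$. For $n$ large, $\nabla^2W_n\geq\frac12I$ on $\{|u|\leq\frac14\}$, and $W_n$ has a unique critical point $a_n$ in this ball, with $a_n\to0$. Suppose also that $\phi_n$ is a front for $W_n$ which invades $a_n$ with speed $c_n\geq c_0$.

The proof of Lemma \ref{lem:energy}, up to (\ref{eq:energy}), does not use the symmetry and applies to $W_n$. So $\|\phi_n\|_{C^4}\leq C$. By (\ref{eq:energy}), $\phi_n$ cannot remain within distance $\frac18$ of $a_n$ on all of $\RR$, since it would then be constant. After a translation, we may therefore assume that
$$|\phi_n(0)-a_n|=\max_{x\geq0}|\phi_n(x)-a_n|=\tfrac18 .$$
At $x=0$ we have $(\phi_n-a_n)\cdot\phi_n'\leq0$, and the equation yields
$$\tfrac18\,|A\phi_n(0)|\geq(\phi_n(0)-a_n)\cdot\nabla W_n(\phi_n(0))\geq\tfrac1{128}.$$

The equation also gives $c_n\|\phi_n'\|_{L^\infty}\leq C$. If $c_n\to\infty$ along a subsequence, then $\phi_n'$ and $\phi_n''$ tend to $0$ uniformly. Hence so does $A\phi_n$, which contradicts the previous inequality. So $c_n$ is bounded.

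Along a subsequence, $(c_n,\phi_n)$ thus converges to a bounded solution of $T_c\phi+\nabla W(\phi)=0$, with $c\geq c_0$ and $|\phi(0)|=\max_{x\geq0}|\phi|=\frac18$. By Lemma \ref{lem:energy} and (\ref{eq:adm}), $\phi(x)\to0$ as $x\to+\infty$. So $\phi$ is a front for $W$, which contradicts Theorem \ref{thm:main}. \qed

\end{document}
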